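\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\myRe}{Re}
\DeclareMathOperator{\myIm}{Im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{Dimers, M-curves and slit maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the variational principle of Bobenko, Bobenko and Suris for dimer models with quasi-periodic weights coming from an M-curve. It states that the limit shapes of the periodic regularizations converge to the minimizer of an explicit surface tension. We start from the fact that every nonzero real linear combination of the two Abelian integrals of the model is a conformal slit map. This gives a monotonicity inequality between the amoeba map and the polygon map. Convexity of the surface tension is the integrated form of this inequality. The identification with the surface tension of periodic weights follows from it by Jensen's formula. Neither the theory of Harnack curves nor the geometry of amoebas is used.
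\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height function of a large dimer model with doubly periodic weights concentrates near the minimizer of a surface tension functional \cite{CKP,KOS,Sheffield}. The surface tension was computed in \cite{KOS} as the Legendre dual of the Ronkin function of the spectral curve, and the spectral curves were characterized in \cite{KO} as Harnack curves.

In the opposite direction, Fock \cite{Fock} constructed weights from a Riemann surface with marked points. For M-curves they define a dimer model \cite{BCT,BBS}, whose weights are in general only quasi-periodic. Building on Krichever's generalized amoebas \cite{Krichever}, Bobenko, Bobenko and Suris \cite{BBS} attached to such a model a surface tension $\sigma$, given by an integral over the curve. Their main theorem \cite[Section 9.2, Theorem 39]{BBS} is a variational principle. If the weights are made periodic by adding a bounded number of train tracks to a growing fundamental domain, then the resulting limit shapes converge to the minimizer of $\int\sigma(\nabla h)$. The minimizers for the Aztec diamond and the hexagon were subsequently studied in \cite{BB}.

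The proof in \cite{BBS} passes through the amoeba. Following \cite{Krichever}, it locates all zeros of a pencil of differentials, deduces convexity of the boundary components of the amoeba, and shows that the amoeba map and the polygon map are diffeomorphisms. A Ronkin function is then constructed on the amoeba, its Hessian is computed, and it is extended to the plane. For periodic weights it is identified with the classical Ronkin function by means of the Harnack property \cite{KO} and the Hessian formula of Passare and Rullg{\aa}rd \cite{PR}. Finally the derivatives of the regularized surface tensions are estimated up to the boundary of the Newton polygon. A local formula for the surface tension in the periodic case was obtained in \cite{BCT}, also within the theory of Harnack curves.

In this paper we replace these steps by one inequality. After fixing the model in Section~\ref{sec:weights}, we show in Section~\ref{sec:tension} that the amoeba map $x$ and the polygon map $s$ satisfy
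\[
\langle x(P)-x(P'),\,s(P)-s(P')\rangle>0,\qquad P\ne P'.
\]
The proof is a single application of the argument principle. Since $d\sigma=\langle x,ds\rangle$, the inequality says that $\sigma$ is convex. In Section~\ref{sec:periodic} the same inequality orders the roots of the characteristic polynomial by their moduli, and Jensen's formula gives the gradient of the Ronkin function. The main theorem (Theorem~\ref{thm:main}) is proved in Section~\ref{sec:height}, where uniform continuity of $\sigma$ takes the place of the derivative estimates. There we also prove uniqueness of the minimizer. This needs an argument because $\sigma$ is not strictly convex on the boundary of the polygon; for a general class of such functionals see \cite{DS}.

The formula for $\sigma$, its bilinearity, the regularization and the concluding compactness argument are taken from \cite{BBS}. The role of the two sign changes of the residues was recognized by Krichever \cite{Krichever}, who used them to count zeros of differentials. Testing a harmonic map by the univalence of a pencil of holomorphic functions is an idea of Clunie and Sheil-Small \cite{CS}, related to the Rad\'o--Kneser--Choquet theorem. For harmonic maps onto punctured convex domains see \cite{DH}. Slit maps are classical, and so is the use of Jensen's formula for Ronkin functions. Our contribution is the monotonicity inequality, proved directly on the curve, and the derivation of the theorem from it.

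No result of \cite{BBS} or \cite{Krichever} is assumed. The periodic theory \cite{CKP,KOS,Sheffield} enters only to interpret certain minimizers as limit shapes. Like the original theorem, ours concerns the square lattice and the regularized limit. The conjecture of \cite{BBS} that regularization is unnecessary (see also \cite[Section 7.2]{BBG}) is not addressed.

\section{Fock weights from M-curves}
\label{sec:weights}

We recall the model of \cite{BBS} in coordinates adapted to the square lattice.
\medskip

\textbf{M-curves.} Let $\cR$ be a compact Riemann surface of genus $g$ with an anti-holomorphic involution whose fixed set $X$ consists of $g+1$ ovals $X_0,\dots,X_g$. They cut $\cR$ into two spheres with holes. We denote one of these by $\cR_+$ and its interior by $\cR_+^\circ$, and orient $X_0$ as a part of $\partial\cR_+$. Fix a point $Q\in X_0$ and four disjoint closed arcs of positive length which follow it on $X_0$ in the order
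\begin{equation}\label{eq:order}
Q<\ell_\beta^-<\ell_\alpha^+<\ell_\beta^+<\ell_\alpha^- .
\end{equation}

Take $X_1,\dots,X_g$ as $a$-cycles, with $b$-cycles reversed by the involution. The period matrix is then imaginary. All differentials of the first kind with real $a$-periods are real on $X$, and so are the normalized differentials of the third kind with poles on $X_0$ and real residues. Let $A$ be the Abel map based at $Q$, $\theta$ the theta function and $E$ the prime form. We evaluate them on the arc $I\subset X_0$ which starts at $Q$ and contains the four arcs, using a fixed lift of $I$ and an increasing real coordinate on it. In particular $A$ is real on $I$. The following facts are classical \cite[Chapters I, II, VI]{Fay}.
\begin{itemize}
\item[(T1)] $E(a,b)=-E(b,a)$ vanishes only on the diagonal, where $E(a,b)\sim b-a$. For $a,b\in I$ the differential $d\log\bigl(E(P,a)/E(P,b)\bigr)$ has residues $1,-1$ at $a,b$, no other poles, and zero $a$-periods.
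\item[(T2)] For $Z\in\bbC^g$ the monodromies in $P$ of
\[
\frac{\theta\bigl(Z+A(P)-A(a)-A(b)\bigr)\,\theta\bigl(Z-A(P)\bigr)}{E(P,a)E(P,b)}
\]
cancel, so that this is a meromorphic differential on $\cR$.
\item[(T3)] If $\theta(Z-A(P))$ is not identically zero in $P$, then no nonzero holomorphic differential vanishes on its zero divisor (Riemann).
\item[(T4)] $\theta>0$ on $\bbR^g$, and $E(a,b)>0$ for $a<b$ in $I$.
\end{itemize}
The first part of (T4) follows by Poisson summation. For the second, the expression of $E$ through an odd theta function shows that $E^2$ is real on $I\times I$, while $E(a,b)/(b-a)$ has no zeros and equals $1$ on the diagonal.
\medskip

\textbf{Weights.} The points of $\bbZ^2$ with two even coordinates are the black vertices, and those with two odd coordinates are the white vertices. Edges join diagonal neighbors. The train tracks are the columns and rows of unit squares. We label the columns over $[2i,2i+1]$ and $[2i+1,2i+2]$ by $\alpha_i^-$ and $\alpha_i^+$, and the corresponding rows by $\beta_j^-$ and $\beta_j^+$, where
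\[
\alpha_{i+m}^\pm=\alpha_i^\pm\in\ell_\alpha^\pm,\qquad \beta_{j+n}^\pm=\beta_j^\pm\in\ell_\beta^\pm .
\]
Labels on the same arc may coincide. The discrete Abel map $\eta:\bbZ^2\to\bbR^g$ vanishes at the origin and increases by $A(a)$ when a track with label $a$ is crossed from its even side to its odd side.

The white vertex $v=(2i+1,2j+1)$ is surrounded by the tracks
\[
(a_1,a_2,a_3,a_4)=(\alpha_i^-,\beta_j^-,\alpha_i^+,\beta_j^+),\qquad a_5=a_1.
\]
Let $b_k$ be its neighbor across $a_k$ and $a_{k+1}$. For a fixed $D\in\bbR^g$ the \emph{Fock weights} are
\begin{equation}\label{eq:Fock}
K_{vb_k}=\frac{E(a_k,a_{k+1})}{\theta\bigl(Z-A(a_k)\bigr)\,\theta\bigl(Z-A(a_{k+1})\bigr)},\qquad Z=\eta(v)+D .
\end{equation}
By \eqref{eq:order} and (T4) they are negative for $k=1$ and positive otherwise. Every face has one edge of each of the four kinds. Thus $K$ is a Kasteleyn operator for the dimer model with the weights $|K_{vb}|$.
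\medskip

\textbf{Abelian integrals.} Set
\[
\zeta^{\alpha_i}(P)=\log\frac{E(P,\alpha_i^-)}{E(P,\alpha_i^+)},\qquad
\zeta^{\beta_j}(P)=\log\frac{E(P,\beta_j^-)}{E(P,\beta_j^+)},
\]
with the branches that are real at $Q$. By (T1) these functions are single-valued on $\cR_+$ minus the labels. Write
\[
\zeta_1=\sum_{i=1}^m\zeta^{\alpha_i}=x_1+iy_1,\qquad \zeta_2=\sum_{j=1}^n\zeta^{\beta_j}=x_2+iy_2 .
\]
The \emph{amoeba map}, the \emph{polygon map} and the \emph{Newton polygon} are
\[
x=(x_1,x_2),\qquad s=(s_1,s_2)=\frac1\pi(-y_2,y_1),\qquad \Delta=[0,n]\times[0,m].
\]
The differentials $d\zeta_k$ are real on $X$, and along $X_0$ the function $y_k$ jumps by $-\pi r$ at a pole with residue $r$. Together with \eqref{eq:order} this describes the boundary behavior.
\begin{itemize}
\item[(B1)] The map $s$ is bounded, and it is locally constant on $X$ minus the labels. We denote its finite set of values there by $\Lambda$. Along $X_0$ it jumps once around $\partial\Delta$, starting from $s(Q)=0$ and visiting all four corners.
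\item[(B2)] As $P$ tends to a label in $\ell_\beta^-$, $\ell_\alpha^+$, $\ell_\beta^+$ or $\ell_\alpha^-$, the point $s(P)$ approaches the bottom, right, top or left side of $\Delta$ respectively. The component of $x(P)$ along the outer normal of that side tends to $+\infty$, and the other component stays bounded.
\end{itemize}

\section{Slit maps and the surface tension}
\label{sec:tension}

\subsection{Monotonicity}

\begin{lemma}\label{lem:slit}
For every nonzero $(\lambda_1,\lambda_2)\in\bbR^2$ the function $f=\lambda_1\zeta_1+\lambda_2\zeta_2$ is injective on $\cR_+^\circ$. It takes every value $c$ for which $\myIm c$ lies between the minimum and the maximum of $\myIm f$ on $X_0$ and is not one of the finitely many values of $\myIm f$ on $X$.
\end{lemma}

\begin{proof}
The residues of $df$ on the four arcs \eqref{eq:order} are positive multiples of $\lambda_2,-\lambda_1,-\lambda_2,\lambda_1$. Hence the nonzero residues change sign exactly twice around $X_0$.

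Fix $c$ such that $\myIm c$ is not a value of $\myIm f$ on $X$, and remove from $\cR_+$ small half-discs around the poles. At a pole with residue $r$ the function $f-r\log u$ is holomorphic in a local coordinate $u$. So on the half-disc $\myRe f$ is large and has the sign of $-r$, and along the semicircle $\myIm f$ changes strictly monotonically by $-\pi r$. On the rest of the boundary $\myIm f$ is locally constant.

It follows that the images of $X_1,\dots,X_g$ do not wind around $c$. Along the indented oval $X_0$ the function $\myIm f$ rises once from its minimum to its maximum and falls back once. If $\myIm c$ lies between these values, the image of this contour crosses the horizontal line through $c$ exactly twice, upwards to the right of $c$ and downwards to the left of $c$. Otherwise it misses the line. By the argument principle $c$ is taken once in the first case and never in the second. The points $c$ considered are dense and $f$ is an open map, so $f$ is injective.
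\end{proof}

\begin{proposition}\label{prop:mono}
For distinct $P,P'\in\cR_+^\circ$ we have
\begin{equation}\label{eq:mono}
\langle x(P)-x(P'),\,s(P)-s(P')\rangle>0 .
\end{equation}
The polygon map is a diffeomorphism of $\cR_+^\circ$ onto an open set $U$ with $\Int\Delta\setminus\Lambda\subset U\subset\Int\Delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:slit} the numbers $d_k=\zeta_k(P)-\zeta_k(P')$, $k=1,2$, are linearly independent over $\bbR$. The left-hand side of \eqref{eq:mono} equals $\frac1\pi\myIm(d_1\overline{d_2})$, so it never vanishes. The set of pairs $P\neq P'$ is connected, and by (B2) the expression tends to $+\infty$ as $P\to\alpha_1^+$, $P'\to\alpha_1^-$. This proves \eqref{eq:mono}, and in particular $s$ is injective.

An injective holomorphic function has no critical points. Thus $\lambda_1dy_1+\lambda_2dy_2$ vanishes nowhere for $(\lambda_1,\lambda_2)\neq0$, and $s$ is a diffeomorphism onto an open set $U$. By (B1) and (B2) this set is bounded and $\partial U\subset\partial\Delta\cup\Lambda$. Each of the two components of $\bbR^2\setminus(\partial\Delta\cup\Lambda)$ is therefore contained in $U$ or disjoint from it. The unbounded one is disjoint from $U$, and the claim follows.
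\end{proof}

\subsection{The surface tension}

Following \cite{BBS} we consider on $\cR_+$ minus the labels the function
\begin{equation}\label{eq:Sigma}
\Sigma(P)=\frac1\pi\myIm\int_Q^P\zeta_2\,d\zeta_1-\frac1\pi x_1(P)y_2(P).
\end{equation}
Its differential is
\begin{equation}\label{eq:dSigma}
d\Sigma=\frac1\pi(x_2\,dy_1-x_1\,dy_2)=\langle x,ds\rangle .
\end{equation}
This form vanishes along $X_1,\dots,X_g$, so $\Sigma$ is single-valued. Formula \eqref{eq:Sigma} is bilinear in $(\zeta_1,\zeta_2)$. Hence $\Sigma=\sum_{i,j}\Sigma^{\alpha_i\beta_j}$, where $\Sigma^{\alpha\beta}$ is built from a single pair $(\zeta^\alpha,\zeta^\beta)$.

\begin{lemma}\label{lem:bound}
The function $\Sigma^{\alpha\beta}$ is bounded, uniformly in $\alpha^\pm\in\ell_\alpha^\pm$ and $\beta^\pm\in\ell_\beta^\pm$.
\end{lemma}

\begin{proof}
Choose disjoint neighborhoods of the four arcs in $\cR_+\setminus\{Q\}$, each of which is a thin rectangle in a holomorphic coordinate $u$ that is real on $X_0$. Outside the rectangles $\zeta^\alpha$, $\zeta^\beta$ and their derivatives are uniformly bounded, and hence so is $\Sigma^{\alpha\beta}$. In the rectangle around $\alpha^\pm$ such bounds hold for $\zeta^\beta$ and $\zeta^\alpha\pm\log(u-\alpha^\pm)$. Along a vertical segment \eqref{eq:dSigma} then gives
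\[
|d\Sigma^{\alpha\beta}|\le C\,|d\arg(u-\alpha^\pm)|+C\,\bigl(1+|\log\myIm u|\bigr)\,|du| .
\]
The integral of the right-hand side is uniformly bounded, since the argument is monotone along the segment. The other two rectangles are treated in the same way.
\end{proof}

\begin{theorem}\label{thm:sigma}
There is a unique continuous function $\sigma:\Delta\to\bbR$ with $\sigma(s(P))=\Sigma(P)$ on $\cR_+^\circ$. It is convex on $\Delta$ and strictly convex on $\Int\Delta$. If $p_0$ is the center of $\Delta$ and $p\in\partial\Delta\setminus\Lambda$, then
\begin{equation}\label{eq:steep}
\lim_{\epsilon\downarrow0}\frac{\sigma(p+\epsilon(p_0-p))-\sigma(p)}{\epsilon}=-\infty .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:dSigma} the function $\Sigma\circ s^{-1}$ on $U$ has the gradient $x\circ s^{-1}$. By \eqref{eq:mono} it is strictly convex on every segment in $U$. Thus
\[
\Sigma(P')\ge\Sigma(P)+\langle x(P),s(P')-s(P)\rangle
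\]
whenever the segment $[s(P),s(P')]$ misses the finite set $\Lambda$, and by continuity for all $P,P'\in\cR_+^\circ$. Consequently
\[
\sigma(p)=\sup_{P\in\cR_+^\circ}\bigl(\Sigma(P)+\langle x(P),p-s(P)\rangle\bigr)
\]
agrees with $\Sigma\circ s^{-1}$ on $U$. It is convex and lower semicontinuous, and it is bounded above on $\Delta=\overline U$ by Lemma~\ref{lem:bound}. A finite convex function on a polygon is upper semicontinuous \cite[Theorem 10.2]{Rockafellar}, so $\sigma$ is continuous. It is strictly convex on $\Int\Delta$ because every segment there has a subsegment in $U$.

For small $\epsilon>0$ we can write $p+\epsilon(p_0-p)=s(P_\epsilon)$. Since $p\notin U\cup\Lambda$, the points $P_\epsilon$ accumulate only at labels as $\epsilon\to0$. By (B2) the derivative $\frac{d}{d\epsilon}\sigma(s(P_\epsilon))=\langle x(P_\epsilon),p_0-p\rangle$ tends to $-\infty$, which gives \eqref{eq:steep}.
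\end{proof}

We call $\sigma$ the \emph{surface tension} of the data $\{\cR,\{\alpha,\beta\}\}$. In \cite{BBS} the integrals are normalized by $\zeta_k(Q)=0$. This shifts $x$ by a constant and changes $\sigma$ by a linear function, which has no effect on the minimizers considered below.

\section{Periodic weights and the Ronkin function}
\label{sec:periodic}

In this section we assume that
\begin{equation}\label{eq:periodic}
\sum_{i=1}^m\bigl(A(\alpha_i^-)-A(\alpha_i^+)\bigr)\in\bbZ^g,\qquad
\sum_{j=1}^n\bigl(A(\beta_j^-)-A(\beta_j^+)\bigr)\in\bbZ^g .
\end{equation}
Then $K$ has the periods $(2m,0)$ and $(0,2n)$. Restrict it to functions on black vertices that are multiplied by $z$ and $w$ under these translations. In the fundamental domain $[0,2m)\times[0,2n)$ this gives a square matrix, whose determinant $\cP(z,w)$ is the characteristic polynomial. Only $n$ rows contain $z$ and only $m$ rows contain $w$. So $\cP$ is a real polynomial of degree at most $n$ in $z$ and at most $m$ in $w$. For $z=w=0$ the matrix is triangular with nonzero diagonal, so $\cP(0,0)\ne0$.

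The \emph{Ronkin function} of $\cP$ is the convex function
\[
F(\xi_1,\xi_2)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\bigl|\cP(e^{\xi_1+i\varphi_1},e^{\xi_2+i\varphi_2})\bigr|\,d\varphi_1\,d\varphi_2 .
\]
By \cite[Theorem 3.6]{KOS} the surface tension of the periodic dimer model is its Legendre dual $F^*(p)=\sup_\xi(\langle\xi,p\rangle-F(\xi))$.

The next lemma goes back to \cite{Fock}, see also \cite{BCT,BBS}. The argument is the standard one for Fay's identity.

\begin{lemma}\label{lem:curve}
For all $P\in\cR_+^\circ$ we have $\cP(e^{\zeta_1(P)},e^{\zeta_2(P)})=0$.
\end{lemma}

\begin{proof}
Define $e_q(P)$ for $q\in\bbZ^2$ in analogy with $\eta$. It equals $1$ at the origin and is multiplied by $E(P,a)$ when a track with label $a$ is crossed from its even side to its odd side. On black vertices consider the Baker--Akhiezer function
\[
\psi_b(P)=\theta\bigl(A(P)+\eta(b)+D\bigr)\,e_b(P).
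\]
By \eqref{eq:periodic} it has the multipliers $e^{\zeta_1(P)}$ and $e^{\zeta_2(P)}$, and it is nonzero for generic $P$. It remains to show that $K\psi=0$. In the notation of \eqref{eq:Fock},
\[
\chi_k=K_{vb_k}\psi_{b_k}(P)\,\frac{\theta(Z-A(P))}{e_v(P)}
\]
is $K_{vb_k}$ times the differential (T2) with $(a,b)=(a_k,a_{k+1})$. Its only poles are $a_k$ and $a_{k+1}$, with residues $-1$ and $1$. Hence $\chi_1+\dots+\chi_4$ is holomorphic. It vanishes on the zero divisor of $\theta(Z-A(P))$, which contains no label by (T4). By (T3) it is zero.
\end{proof}

\begin{theorem}\label{thm:Ronkin}
Under the condition \eqref{eq:periodic} we have $F^*=\sigma-\log|\cP(0,0)|$ on $\Delta$, and $F^*=+\infty$ outside $\Delta$.
\end{theorem}

\begin{proof}
Fix $\xi_1\in\bbR$. By Lemma~\ref{lem:slit}, for all but finitely many $t\in(0,\pi m)$ there is a point $P_t\in\cR_+^\circ$ with $\zeta_1(P_t)=\xi_1+it$. By \eqref{eq:mono} the function $r(t)=x_2(P_t)$ is strictly increasing.

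For $\varphi\in(0,\pi)$ there are exactly $m$ values $t\in(0,\pi m)$ with $t\equiv\pm\varphi\pmod{2\pi}$. For generic $\varphi$ each of them gives, by Lemma~\ref{lem:curve}, a root of the nonzero polynomial $\cP(e^{\xi_1+i\varphi},\cdot)$, namely $e^{\zeta_2(P_t)}$ or its complex conjugate. These $m$ roots have distinct moduli $e^{r(t)}$ and the degree is at most $m$, so they are all the roots. We apply Jensen's formula and average over $\varphi\in(0,\pi)$, which suffices because $\cP$ is real. The result is
\begin{equation}\label{eq:Jensen}
F(\xi)=\frac1\pi\int_0^\pi\log|\cP(e^{\xi_1+i\varphi},0)|\,d\varphi+\frac1\pi\int_0^{\pi m}\max\bigl(\xi_2-r(t),0\bigr)\,dt .
\end{equation}
Thus $\pi\,\partial_2F(\xi)$ is the length of the set $\{t: r(t)<\xi_2\}$.

Now let $\xi=x(P)$. By \eqref{eq:mono} we have $r(t)<x_2(P)$ exactly when $t<y_1(P)$. Hence $\partial_2F(x(P))=s_2(P)$. The same argument for the points with $\zeta_2=\xi_2-it$, $t\in(0,\pi n)$, gives $\partial_1F(x(P))=s_1(P)$. A convex function is differentiable wherever its partial derivatives exist, so
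\[
\nabla F(x(P))=s(P),\qquad F^*(s(P))=\langle x(P),s(P)\rangle-F(x(P)).
\]
The differential of the last expression is $\langle x,ds\rangle=d\Sigma$. Therefore $F^*-\sigma$ is constant on $U$. Both functions are convex and lower semicontinuous, so it is constant on $\Delta$.

By \eqref{eq:Jensen} and its analogue, $\nabla F\in\Delta$ everywhere. This shows that $F^*=+\infty$ outside $\Delta$, and that $F$ is nondecreasing in each variable. The constant is found from $F^*(0)=-\inf F=-\log|\cP(0,0)|$ and $\sigma(0)=\Sigma(Q)=0$.
\end{proof}

\begin{rem}
The Legendre dual $\rho=\sigma^*$ satisfies $\rho(x(P))=\langle x(P),s(P)\rangle-\Sigma(P)$, which is the formula of \cite{BBS} for the generalized Ronkin function. Theorem~\ref{thm:Ronkin} is equivalent to the identity $F=\rho+\log|\cP(0,0)|$ of \cite[Theorem 33]{BBS}.
\end{rem}

\section{The height function}
\label{sec:height}

We return to arbitrary labels. Let $\Omega\subset\bbR^2$ be a bounded domain. Denote by $\Lip_\Delta(\Omega,h_b)$ the set of Lipschitz functions on $\overline\Omega$ with gradient in $\Delta$ almost everywhere and with boundary values $h_b$. We assume that this set is not empty, and put
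\[
S(f)=\int_\Omega\sigma(\nabla f).
\]
The difference of two such functions extends by zero to a Lipschitz function on $\bbR^2$, with a constant depending only on $\Delta$. So the Arzel\`a--Ascoli theorem applies to this class. Also $\int_\Omega\nabla f$ does not depend on $f$, so adding an affine function to $\sigma$ does not change the minimizers.

We will use two standard facts. Uniform convergence of functions with uniformly bounded gradients implies weak convergence of the gradients in $L^2$. If vector fields $V_k:\Omega\to\Delta$ converge weakly in $L^2$ to $V$, then by Mazur's lemma $V$ takes values in $\Delta$ and
\begin{equation}\label{eq:lsc}
\int_\Omega\sigma(V)\le\liminf_{k\to\infty}\int_\Omega\sigma(V_k).
\end{equation}

\begin{proposition}\label{prop:unique}
The functional $S$ has a unique minimizer in $\Lip_\Delta(\Omega,h_b)$.
\end{proposition}

\begin{proof}
Existence follows from compactness and \eqref{eq:lsc}. Suppose that $f_0\ne f_1$ are minimizers. Then $M=\{\nabla f_0\neq\nabla f_1\}$ has positive measure. All $f_t=(1-t)f_0+tf_1$ with $0<t<1$ are minimizers, and almost everywhere $\sigma$ is affine on the segment $[\nabla f_0,\nabla f_1]$. By Theorem~\ref{thm:sigma} this segment lies in $\partial\Delta$ almost everywhere on $M$. For fixed $p\in\Lambda$ the sets $M\cap\{\nabla f_t=p\}$ are disjoint for different $t$. So we can fix $t$ such that $\nabla f_t\in\partial\Delta\setminus\Lambda$ almost everywhere on $M$.

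Since $\nabla f_0=\nabla f_1$ almost everywhere on $\{f_0=f_1\}$, there is a density point $q$ of $M$ with $f_0(q)\neq f_1(q)$. Let $l$ be the affine function with gradient $p_0$ and $l(q)=f_t(q)$, and let $f$ be the pointwise median of $f_0$, $f_1$ and $l$. Then $f\in\Lip_\Delta(\Omega,h_b)$, and $\nabla f=p_0$ near $q$. The quotients
\[
\frac{\sigma\bigl(\nabla f_t+\epsilon(\nabla f-\nabla f_t)\bigr)-\sigma(\nabla f_t)}{\epsilon},\qquad 0<\epsilon\le1,
\]
are at most $2\max|\sigma|$ by convexity. By \eqref{eq:steep} they tend to $-\infty$ on a set of positive measure as $\epsilon\to0$. By Fatou's lemma their integral is negative for small $\epsilon$, which contradicts the minimality of $f_t$.
\end{proof}

\subsection{Regularization}

For every $N$ choose additional labels $\gamma_l^\pm\in\ell_\alpha^\pm$ and $\delta_l^\pm\in\ell_\beta^\pm$, $l=1,\dots,L$, with $L$ independent of $N$, such that
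\[
N\sum_{i=1}^m\bigl(A(\alpha_i^-)-A(\alpha_i^+)\bigr)+\sum_{l=1}^L\bigl(A(\gamma_l^-)-A(\gamma_l^+)\bigr)\in\bbZ^g ,
\]
and likewise for $\beta$ and $\delta$. Such labels exist, as observed in \cite{BBS}. Indeed, the holomorphic differentials remain linearly independent on any arc, so the sums $A(\gamma_1^-)+\dots+A(\gamma_g^-)$ cover a ball in $\bbR^g$. Repeating each point a sufficiently large fixed number of times, we cover a unit cube.

The \emph{regularized model} has the Fock weights whose period of labels consists of $N$ original periods followed by the additional labels. It satisfies \eqref{eq:periodic}, with $Nm+L$ and $Nn+L$ in place of $m$ and $n$. We mark its functions $F$, $s$, $\Sigma$, $\sigma$ by a superscript $N$. If its fundamental domain is scaled to an $N\times N$ square, its surface tension per unit area is $N^{-2}(F^N)^*(Np)$. By Theorem~\ref{thm:Ronkin} this equals, up to an additive constant,
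\[
\hat\sigma^N(p)=N^{-2}\sigma^N(Np),\qquad p\in\Delta_N=\Bigl[0,n+\frac LN\Bigr]\times\Bigl[0,m+\frac LN\Bigr].
\]
Proposition~\ref{prop:unique}, applied to the regularized labels, shows that there is a unique minimizer
\[
h_N=\argmin_{f\in\Lip_{\Delta_N}(\Omega,h_b)}S_N(f),\qquad S_N(f)=\int_\Omega\hat\sigma^N(\nabla f).
\]

This is the \emph{limiting height function} of the regularized model, in the following sense \cite{CKP,KOS,Sheffield}. Let $\Omega$ be simply connected with piecewise smooth boundary, and approximate $(\Omega,h_b)$ by subgraphs of the rescaled lattice that admit dimer configurations. Then for fixed $N$ the rescaled random height function converges in probability to $h_N$ as the mesh tends to zero. As in \cite{BBS}, the reference flow and the axes are chosen so that the slopes fill the Newton polygon.

\subsection{Convergence of the limit shapes}

Let $T_N$ be the diagonal linear map of $\Delta_N$ onto $\Delta$. It differs from the identity by $O(1/N)$.

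\begin{lemma}\label{lem:conv}
We have $\sup_{\Delta_N}|\hat\sigma^N-\sigma\circ T_N|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We compare the two functions at the same point $P\in\cR_+^\circ$. Each additional pair of labels changes one component of $s^N$ by at most $1$, by Proposition~\ref{prop:mono} with $m=n=1$. By bilinearity $\Sigma^N-N^2\Sigma$ is a sum of $O(N)$ functions of the kind bounded in Lemma~\ref{lem:bound}. So for $p=s^N(P)/N$ we have, uniformly in $P$,
\[
T_Np=s(P)+O(1/N),\qquad \hat\sigma^N(p)=N^{-2}\Sigma^N(P)=\sigma(s(P))+O(1/N).
\]
These points $p$ are dense in $\Delta_N$, and $\sigma$ is uniformly continuous.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cR$ be an M-curve with labels ordered as in \eqref{eq:order}, and let $\sigma$ be the surface tension given by \eqref{eq:Sigma}. For every choice of the regularizing labels, the limiting height functions $h_N$ converge uniformly on $\overline\Omega$ to the unique minimizer
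\[
h=\argmin_{f\in\Lip_\Delta(\Omega,h_b)}\int_\Omega\sigma(\nabla f).
\]
\end{theorem}

\begin{proof}
By the Arzel\`a--Ascoli theorem it suffices to show that the limit $f$ of any uniformly convergent subsequence equals $h$. Along this subsequence the fields $T_N\nabla h_N$ take values in $\Delta$ and converge weakly to $\nabla f$. Hence $f\in\Lip_\Delta(\Omega,h_b)$. Since $\Delta\subset\Delta_N$, the function $h$ competes with $h_N$. Using \eqref{eq:lsc} and Lemma~\ref{lem:conv} we obtain
\[
S(f)\le\liminf\int_\Omega\sigma(T_N\nabla h_N)=\liminf S_N(h_N)\le\lim S_N(h)=S(h).
\]
By Proposition~\ref{prop:unique}, $f=h$.
\end{proof}

\begin{rem}
In \cite{BBS} the gradients are taken in the open set $U$. We use the closed polygon, so that frozen regions are allowed and minimizers always exist. If a minimizer $f$ in the smaller class exists, it equals $h$. Indeed, $(1-t)f+th$ belongs to that class for all but countably many $t\in(0,1)$, and letting $t\to1$ gives $S(f)\le S(h)$.
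\end{rem}

\begin{thebibliography}{99}

\bibitem{BBG}
T.~Berggren, A.~Borodin, T.~George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896 (2026).

\bibitem{BB}
A.~I.~Bobenko, N.~Bobenko, \emph{Dimers and M-curves: limit shapes from Riemann surfaces}, arXiv:2407.19462 (2024).

\bibitem{BBS}
A.~I.~Bobenko, N.~Bobenko, Yu.~B.~Suris, \emph{Dimers and M-curves}, arXiv:2402.08798 (2024).

\bibitem{BCT}
C.~Boutillier, D.~Cimasoni, B.~de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. \textbf{4} (2023), 151--208.

\bibitem{CS}
J.~Clunie, T.~Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 3--25.

\bibitem{CKP}
H.~Cohn, R.~Kenyon, J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. \textbf{14} (2001), 297--346.

\bibitem{DS}
D.~De Silva, O.~Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. \textbf{151} (2010), 487--532.

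\bibitem{DH}
P.~Duren, W.~Hengartner, \emph{Harmonic mappings of multiply connected domains}, Pacific J. Math. \textbf{180} (1997), 201--220.

\bibitem{Fay}
J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Fock}
V.~V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289 (2015).

\bibitem{KO}
R.~Kenyon, A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{KOS}
R.~Kenyon, A.~Okounkov, S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{Krichever}
I.~Krichever, \emph{Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic curves with marked points}, arXiv:1310.8472 (2013).

\bibitem{PR}
M.~Passare, H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004), 481--507.

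\bibitem{Rockafellar}
R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{Sheffield}
S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\end{thebibliography}

\end{document}
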